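\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Meinardus' theorem for multisets, selections and assemblies:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meinardus (1954) determined the asymptotics of the coefficients of
$\prod_{k\ge1}(1-z^k)^{-b_k}$ under three conditions on the weights
$b_k\ge0$. Granovsky, Stark and Erlihson (2008) relaxed the third
condition and obtained parallel formulae for selections and assemblies.
We prove their theorem in full by one Mellin integral, a monotonicity
observation and dominated convergence. The proof needs no Tauberian
theorem, no Diophantine approximation, no implicitly defined saddle
point and no estimates for derivatives of the generating function.

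\medskip\noindent
\emph{Keywords:} Weighted partitions, decomposable structures, local
limit theorem.\\
\emph{MSC:} 05A16, 11P82.
\end{abstract}

\section{Summary}

Our aim is a short proof of the theorem of Granovsky, Stark and Erlihson
\cite{GSE} on the asymptotic numbers of multisets, selections and
assemblies. The difficulty is located in one part of Cauchy's integral
over the circle $z=e^{-\delta-i\theta}$. The Mellin transform describes
the integrand for $|\theta|\le\delta$, whereas the hypothesis of the
theorem bounds it only for $|\theta|\ge2\pi\sqrt\delta$. We bridge the
gap by observing that the trigonometric sum which controls the integrand
is monotone in $\delta$. One may therefore increase $\delta$ to
$|\theta|$, and at the new point the Mellin transform applies again.

Section 2 recalls Meinardus' conditions and the existing proofs, and
Section 3 states the theorem. The proof occupies Sections 4, 5 and 6,
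where the three types of structures are treated together. Section 7,
which the proof does not use, shows that the same estimates determine
exactly how far the third condition can be relaxed.

\section{Meinardus' theorem and its earlier proofs}

Given real weights $b_k\ge0$, $k\ge1$, consider the generating functions
$f^{(\nu)}(z)=\sum_{n\ge0}c_n^{(\nu)}z^n$, $\nu=1,2,3$, defined for
$|z|<1$ by
\[
f^{(1)}(z)=\prod_{k\ge1}(1-z^k)^{-b_k},\qquad
f^{(2)}(z)=\prod_{k\ge1}(1+z^k)^{b_k},\qquad
f^{(3)}(z)=\exp\sum_{k\ge1}b_kz^k .
\]
If components of size $k$ come in $b_k$ types, then $c_n^{(1)}$ counts
multisets (weighted partitions) of size $n$ and $c_n^{(2)}$ counts
selections. If there are $k!\,b_k$ components on $k$ labelled elements,
then $n!\,c_n^{(3)}$ counts assemblies. Put
\begin{align}
D(s)&=\sum_{k\ge1}b_kk^{-s},\qquad s=\sigma+it,\nonumber\\
V(\delta,\theta)&=\sum_{k\ge1}b_ke^{-k\delta}(1-\cos k\theta),
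\qquad \delta>0,\quad\theta\in\mathbb R.\label{V}
\end{align}
In terms of the variable $\alpha=\theta/2\pi$ of \cite{GSE}, the last sum
is $2\sum_kb_ke^{-k\delta}\sin^2(\pi k\alpha)$. Meinardus \cite{M} (see
also \cite[Chapter 6]{A}) found the asymptotics of $c_n^{(1)}$ under the
following conditions.

\begin{itemize}
\item[(i)] For some $r>0$ and $0<C_0\le1$, the series $D(s)$ converges
when $\sigma>r$ and continues analytically to $\sigma\ge-C_0$, apart
from a simple pole at $s=r$ with residue $A$.
\item[(ii)] For some $C_1>0$, one has $D(s)=O(|t|^{C_1})$ as
$|t|\to\infty$, uniformly in $\sigma\ge-C_0$.
\item[(iii)] For some $C_2,\epsilon>0$ and all small $\delta>0$, one has
$V(\delta,\theta)\ge C_2\delta^{-\epsilon}$ when $\delta<|\theta|\le\pi$.
\end{itemize}
Note that $A>0$, because $D(\sigma)\ge0$ for $\sigma>r$.

We comment on the earlier arguments and on what we borrow from them.

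\begin{itemize}
\item Meinardus expands $\log f^{(1)}(e^{-\tau})$ in the sector
$|\arg\tau|\le\pi/4$ and integrates over a circle of explicit radius. We
adopt both devices (Lemma~\ref{mellin} and \eqref{delta} below). For him
there is no gap to bridge, since (iii) assumes a bound everywhere
outside the sector.

\item The proof in \cite{GSE} follows Khintchine's method. It truncates
the product, defines the radius by an equation for a mean, invokes the
Wiener--Ikehara theorem to solve this equation and to control the
truncation, expands the solution, and estimates three logarithmic
derivatives. The extensions \cite{GS1,GS2} keep this scheme. We use none
of these steps, and retain only the elementary inequality behind
\cite[Lemma 3]{GSE}, which is proved again in Lemma~\ref{modulus}.

\item For $\nu=1$ and $b_k\in\{0,1\}$, Debruyne and Tenenbaum \cite{DT}
replace (iii) by an arithmetic condition. They work at the exact saddle
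point, and bound the rest of the circle by means of a Tauberian theorem
and Dirichlet's approximation theorem. Their method was extended by
Bridges, Brindle, Bringmann and Franke \cite{BBBF}, and recently by
Onggarbay and Yeliussizov \cite{OY}, whose result allows much more
general poles and includes the case $\nu=1$ of Theorem~\ref{main}.

\item Obtaining the Gaussian integral by dominated convergence is a
standard device. For partitions, see B\'aez-Duarte \cite{BD}.
\end{itemize}
The step which we have not met in earlier work is Lemma~\ref{lower}, with
its proof by monotonicity.

\section{Statement of the theorem}

To each type of structure we attach two functions $\ell,E$ and three
constants $\lambda,\mu,M$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccc}
 &\ell(z)&E(s)&\lambda&\mu&M\\ \hline
\nu=1\ \text{(multisets)}&-\log(1-z)&\zeta(s+1)&D(0)&D'(0)&4/\log5\\
\nu=2\ \text{(selections)}&\log(1+z)&(1-2^{-s})\zeta(s+1)&0&D(0)\log2&4\\
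\nu=3\ \text{(assemblies)}&z&1&0&D(0)&1
\end{array}
\]
We also set
\[
h=A\,\Gamma(r+1)E(r)>0 .
\]
The superscript $(\nu)$ is omitted when no confusion can arise.

\begin{theorem}[Granovsky, Stark and Erlihson]\label{main}
Fix $\nu\in\{1,2,3\}$. Let the weights $b_k\ge0$ satisfy \textup{(i)},
\textup{(ii)} and the following condition.
\begin{itemize}
\item[\textup{(iii$'$)}] For some $\epsilon>0$ and all small $\delta>0$,
\begin{equation}\label{third}
V(\delta,\theta)\ge\Big(1+\frac r2+\epsilon\Big)M\,|\log\delta|
\end{equation}
whenever $2\pi\sqrt\delta\le|\theta|\le\pi$.
\end{itemize}
Then, as $n\to\infty$,
\begin{equation}\label{formula}
c_n\sim\frac{e^{\mu}\,h^{\frac{1-2\lambda}{2r+2}}}{\sqrt{2\pi(r+1)}}\;
n^{\frac{2\lambda-2-r}{2r+2}}
\exp\Big(\Big(1+\frac1r\Big)h^{\frac1{r+1}}n^{\frac r{r+1}}\Big).
\end{equation}
\end{theorem}

\noindent\textbf{Remark}\quad The three rows of the table turn
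\eqref{formula} into the three formulae of \cite[Theorem 3]{GSE}.
Condition (iii$'$) is stated there for any $\epsilon>0$; a single
$\epsilon$ is enough. The weights need not be integers, even for
selections.

\section{A unified representation for the three structures}

Write $\ell(z)=\sum_{j\ge1}\xi_jz^j$. In every row of the table
$\xi_1=1$, $|\xi_j|\le1/j$, and $E(s)=\sum_{j\ge1}\xi_jj^{-s}$ for
$\sigma>0$. For $\Re\tau>0$ we have $f(e^{-\tau})=e^{L(\tau)}$, where
\begin{equation}\label{L}
L(\tau)=\sum_{k\ge1}b_k\,\ell(e^{-k\tau})
=\sum_{j,k\ge1}\xi_jb_ke^{-jk\tau}.
\end{equation}
These series converge absolutely, since (i) gives $b_k=O(k^{r+1})$.
Cauchy's formula on the circle $|z|=e^{-\delta}$, for any $\delta>0$,
reads
\begin{equation}\label{rep}
c_n=e^{n\delta+L(\delta)}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}
\phi(\delta,\theta)e^{in\theta}\,d\theta,
\qquad \phi(\delta,\theta):=e^{L(\delta+i\theta)-L(\delta)}.
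\end{equation}

\section{Preliminary estimates}

Only (i) and (ii) are assumed in this section. Powers and logarithms
take their principal values.

\begin{lemma}\label{mellin}
As $\tau\to0$, uniformly in the sector $|\arg\tau|\le\pi/4$,
\[
L(\tau)=\frac hr\,\tau^{-r}-\lambda\log\tau+\mu+o(1).
\]
\end{lemma}

\begin{proof}
Insert Mellin's formula
$e^{-u}=\frac1{2\pi i}\int_{\sigma=r+1}\Gamma(s)u^{-s}\,ds$, $\Re u>0$,
in \eqref{L}. By absolute convergence,
\[
L(\tau)=\frac1{2\pi i}\int_{\sigma=r+1}\Gamma(s)E(s)D(s)\tau^{-s}\,ds .
\]
For $-C_0/2\le\sigma\le r+1$ and $|t|\ge1$ we have the classical bounds
$\Gamma(s)=O(|t|^Ce^{-\pi|t|/2})$ and $\zeta(s+1)=O(|t|^C)$, with a
constant $C$. In the sector,
$|\tau^{-s}|\le|\tau|^{-\sigma}e^{\pi|t|/4}$. By (ii), the integrand
therefore decays exponentially in $|t|$, and we may move the line to
$\sigma=-C_0/2$, where the integral is $O(|\tau|^{C_0/2})$.

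The only possible poles in between are $s=r$ and $s=0$. The residue at
$r$ is $A\Gamma(r)E(r)\tau^{-r}=(h/r)\tau^{-r}$. Near $0$ we have
$\Gamma(s)=s^{-1}-\gamma+O(s)$ and $\zeta(s+1)=s^{-1}+\gamma+O(s)$, so
the principal part of $\Gamma(s)E(s)$ is $s^{-2}$, $s^{-1}\log2$ or
$s^{-1}$ for $\nu=1,2,3$ respectively. In each case the residue of the
integrand at $0$ is $\mu-\lambda\log\tau$.
\end{proof}

\begin{lemma}\label{modulus}
For all $\delta>0$ and real $\theta$, we have
$|\phi(\delta,\theta)|\le e^{-V(\delta,\theta)/M}$.
\end{lemma}

\begin{proof}
Comparing \eqref{L} with \eqref{V} term by term, it suffices to show that
\begin{equation}\label{term}
\ell(x)-\Re\,\ell(xe^{it})\ge x(1-\cos t)/M,
\qquad 0<x<1,\quad t\in\mathbb R.
\end{equation}
For $\nu=1,3$ the left side is $\sum_j\xi_jx^j(1-\cos jt)$ with all
$\xi_j\ge0$. It is at least its first term, and $M\ge1$. For $\nu=2$ the
left side equals
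\[
-\frac12\log\Big(1-\frac{2x(1-\cos t)}{(1+x)^2}\Big)
\ge\frac{x(1-\cos t)}{(1+x)^2}\ge\frac{x(1-\cos t)}4.\qedhere
\]
\end{proof}

The next lemma serves two purposes. For $|\theta|\le\delta$ it supplies a
Gaussian majorant for $\phi$, and for $|\theta|>\delta$ it covers the
range left out by (iii$'$).

\begin{lemma}\label{lower}
There are constants $K,\eta>0$ such that
\[
V(\delta,\theta)\ge K\theta^2y^{-r-2}-1
\qquad\text{whenever}\quad y:=\max(\delta,|\theta|)\le\eta .
\]
\end{lemma}

\begin{proof}
Each term of \eqref{V} is a nonincreasing function of $\delta$. Hence
\[
V(\delta,\theta)\ge V(y,\theta)
=\Re\big(L^{(3)}(y)-L^{(3)}(y+i\theta)\big).
\]
Both $y$ and $y+i\theta$ lie in the sector of Lemma~\ref{mellin}. If
$\eta$ is small enough, that lemma with $\nu=3$ gives
\[
V(y,\theta)\ge A\Gamma(r)\big(y^{-r}-|y+i\theta|^{-r}\big)-1
=A\Gamma(r)y^{-r}\big(1-(1+\theta^2/y^2)^{-r/2}\big)-1 .
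\]
By concavity, $1-(1+x)^{-r/2}\ge(1-2^{-r/2})x$ for $0\le x\le1$. So we
may take $K=A\Gamma(r)(1-2^{-r/2})$.
\end{proof}

\section{The local limit theorem and the end of the proof}

We now choose
\begin{equation}\label{delta}
\delta=(h/n)^{\frac1{r+1}},\qquad\text{so that}\quad n\delta=h\delta^{-r},
\end{equation}
and we write $w=\delta^{1+r/2}$. When all the coefficients $c_m$ are
nonnegative, the quantity below is the mass at $n$ of the probability
distribution $c_me^{-m\delta}/f(e^{-\delta})$, $m\ge0$. This explains the
name of the theorem, but plays no part in its proof.

\begin{theorem}[Local limit theorem]\label{loc}
Under the conditions of Theorem~\ref{main}, as $n\to\infty$,
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\phi(\delta,\theta)e^{in\theta}\,d\theta
\sim\frac{w}{\sqrt{2\pi h(r+1)}} .
\]
\end{theorem}

\begin{proof}
Let $I_1$ and $I_2$ be the integrals of $\phi(\delta,\theta)e^{in\theta}$
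over $|\theta|\le\delta$ and $\delta<|\theta|\le\pi$.

In $I_1$ substitute $\theta=wu$, so that $|u|\le\delta^{-r/2}$. For fixed
$u$, the ratio $v=\theta/\delta=\delta^{r/2}u$ tends to $0$. By
Lemma~\ref{mellin} and \eqref{delta},
\begin{align*}
L(\delta+i\theta)-L(\delta)+in\theta
&=\frac hr\,\delta^{-r}\big((1+iv)^{-r}-1+irv\big)
  -\lambda\log(1+iv)+o(1)\\
&\longrightarrow-\tfrac12h(r+1)u^2 .
\end{align*}
Once $\delta\le\eta$, Lemmas~\ref{modulus} and \ref{lower} (with
$y=\delta$) give $|\phi(\delta,wu)|\le e^{(1-Ku^2)/M}$ on the whole range
of integration. By dominated convergence,
\begin{equation}\label{I1}
\frac{I_1}{w}\longrightarrow\int_{-\infty}^\infty e^{-h(r+1)u^2/2}\,du
=\sqrt{\frac{2\pi}{h(r+1)}} .
\end{equation}

For $\delta<|\theta|\le2\pi\sqrt\delta$ and small $\delta$,
Lemma~\ref{lower} (with $y=|\theta|$) gives
$V(\delta,\theta)\ge K(2\pi\sqrt\delta)^{-r}-1$, which eventually exceeds
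any fixed multiple of $|\log\delta|$. Together with (iii$'$), this shows
that \eqref{third} holds for all $\delta<|\theta|\le\pi$. By
Lemma~\ref{modulus}, $|I_2|\le2\pi\delta^{1+r/2+\epsilon}=o(w)$.
\end{proof}

Inserting Theorem~\ref{loc} and Lemma~\ref{mellin} in \eqref{rep}, we
obtain
\[
c_n\sim\frac{e^\mu\,\delta^{1+r/2-\lambda}}{\sqrt{2\pi h(r+1)}}
\exp\Big(\Big(1+\frac1r\Big)h\delta^{-r}\Big).
\]
With $\delta=(h/n)^{1/(r+1)}$ this is \eqref{formula}.
Theorem~\ref{main} is proved.\qed

\section{Concluding remarks}

(a) Some argument for the range below $2\pi\sqrt\delta$ is needed in
Khintchine's method too. In the arXiv text of \cite{GSE}, the central arc
ends at $\alpha_0=\delta^{(r+2)/(2r+2)}\log^2n$, and (iii$'$) is applied
to all $\alpha_0\le|\alpha|\le1/2$. Since $\alpha_0=o(\sqrt\delta)$, the
condition does not reach that far. Lemma~\ref{lower} provides the missing
bound.

\medskip\noindent
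(b) With a little more work, our three lemmas give a necessary and
sufficient form of the third condition. The additional idea, which is to
estimate a level set of $V$ through the differences of its points, goes
back to Hal\'asz \cite{H}.

\begin{proposition}\label{sharp}
Assume \textup{(i)} and \textup{(ii)}. Then \eqref{formula} holds if and
only if
\begin{equation}\label{point}
\lim_{\delta\to0^+}\phi(\delta,\theta)=0
\qquad\text{for each fixed }\theta\text{ with }0<|\theta|\le\pi .
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{formula} holds, then $c_n\to\infty$ and $c_n-c_{n-1}=o(c_n)$.
Hence $(1-z)f(z)=o(f(|z|))$ as $|z|\to1^-$, which implies \eqref{point}.

Conversely, assume \eqref{point}. As \eqref{I1} did not use (iii$'$), it
remains to show that $I_2=o(w)$. By Lemma~\ref{modulus},
\begin{equation}\label{split}
|I_2|\le\sup_{\delta<|\theta|\le\pi}|\phi(\delta,\theta)|^{1/2}
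\cdot\int_{-\pi}^{\pi}e^{-V(\delta,\theta)/(2M)}\,d\theta .
\end{equation}

To estimate the supremum, fix $0<\beta\le\min(\eta,\pi)$. The expressions
given for the left side of \eqref{term} are nondecreasing in $x$, so
$|\phi(\delta,\theta)|$ is monotone in $\delta$. By Dini's theorem,
\eqref{point} holds uniformly on $\beta\le|\theta|\le\pi$. On
$\delta<|\theta|\le\beta$, Lemmas~\ref{modulus} and \ref{lower} give
$|\phi|\le e^{(1-K\beta^{-r})/M}$. Since $\beta$ may be arbitrarily
small, the supremum tends to $0$.

To estimate the integral, let $\delta\le\eta$, $T\ge1$ and
\[
S_T=\{\theta\in[-\pi,\pi]:V(\delta,\theta)\le T\},\qquad
\rho=\min\big(\eta,(K/(6T))^{1/r}\big).
\]
Suppose that two points of $S_T$ are at distance $d\le\rho$. The
inequality $1-\cos(a-b)\le2(1-\cos a)+2(1-\cos b)$ gives
$V(\delta,d)\le4T$, and so $Kd^2\max(\delta,d)^{-r-2}\le5T$ by
Lemma~\ref{lower}. If $d>\delta$, the left side would be
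$Kd^{-r}\ge6T$. Thus $d\le\delta$, and then $d\le w\sqrt{5T/K}$. Covering
$[-\pi,\pi]$ by $O(T^{1/r})$ intervals of length $\rho$, we see that $S_T$
has measure $|S_T|=O(wT^{1/r+1/2})$, uniformly in $\delta$ and $T$. The
integral in \eqref{split} is therefore at most
$\sum_{T=1}^\infty e^{-(T-1)/(2M)}|S_T|=O(w)$.
\end{proof}

By Lemma~\ref{modulus}, condition \eqref{point} holds for all three
structures as soon as $\sum_kb_k(1-\cos k\theta)=\infty$ for every
$0<|\theta|\le\pi$, however slow the divergence. For assemblies this is
also necessary, because $|\phi^{(3)}|=e^{-V}$. For multisets,
\[
|\phi^{(1)}(\delta,\theta)|=\prod_{k\ge1}
\Big(\frac{1-e^{-k\delta}}{|1-e^{-k(\delta+i\theta)}|}\Big)^{b_k}.
\]
Every factor is at most $1$, and the $k$th factor tends to $0$ if $b_k>0$
and $e^{ik\theta}\ne1$. Otherwise it equals $1$. Consequently, under (i)
and (ii), Meinardus' formula holds exactly when $\gcd\{k:b_k>0\}=1$. For
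$b_k\in\{0,1\}$ the sufficiency is due to Debruyne and Tenenbaum
\cite{DT}. For real weights, \cite{OY} assumes that the sums
$\sum_{p\nmid k}b_k$, $p$ prime, are bounded below by a constant larger
than $r/2$.

\end{document}
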